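\documentclass[english,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $A$-analyticity of separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druel showed that the smooth invariant formal curves of a foliation on a surface over a number field are $A$-analytic, provided the foliation is closed under $p$-th powers for almost all $p$. We give a short proof. After one substitution, each Taylor coefficient of the curve is obtained by applying a binomial polynomial in the vector field to a coordinate. The estimates at all places are read off from this formula.
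\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Fix a number field $K$ and a foliation $L$ on a smooth quasi-projective $K$-surface $X$.

According to a conjecture of Ekedahl, Shepherd-Barron and Taylor \cite[Conjecture F]{esbt}, the leaves of $L$ should be algebraic as soon as $L$ is closed under $p$-th powers for almost all primes $p$. Known cases include linear foliations on abelian surfaces \cite[Theorem 2.3]{bost}, connections of rank one \cite[Corollaire 4.3.6]{andre} and, by recent work of Liu, transversely affine foliations \cite{liu2}.

One approach to the conjecture is Bost's criterion \cite[Theorem 3.4]{bost}: a smooth formal germ is algebraic if it is $A$-analytic (see Section \ref{section:notation}) and satisfies the Liouville condition at one complex place. For the leaf through a regular point, Bost deduced $A$-analyticity from closedness under $p$-th powers \cite[Proposition 3.9]{bost}.

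Druel \cite{druel} did the same for the two separatrices through a non-degenerate reduced singular point. The complex analytic structure of such points has since been studied in \cite{liu1}. The purpose of this note is to give a simpler proof of Druel's theorem, which we state as follows.

\begin{thm}\label{thm_intro}
Assume that $L$ is closed under $p$-th powers for almost all primes $p$, and that $P\in X(K)$ is a reduced singularity of $L$. Denote by $\alpha_1,\alpha_2$ the eigenvalues at $P$ of a local generator of $L$, and put $F:=K(\alpha_1,\alpha_2)$.
\begin{enumerate}
\item The singularity is non-degenerate and $\alpha_2/\alpha_1\in\mathbb{Q}_{<0}$. Moreover $F=K$, except possibly when $\alpha_2=-\alpha_1$.
\item There are two smooth formal curves $\wh V$ and $\wh W$ through $P$, defined over $F$, which become the completions of the two separatrices under every embedding $F\subset\mathbb{C}$.
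\item Both $\wh V$ and $\wh W$ are $A$-analytic.
\end{enumerate}
\end{thm}

In \cite[Theorems 1.1 and 4.1]{druel} the curves are said to be defined over $K$ in all cases. This needs the small correction made above. A separatrix is tangent to an eigenline, so its field of definition contains $F$, and Remark \ref{rem:field} gives an example with $F\ne K$. When $F=K$, Theorem \ref{thm_intro} is Druel's statement.

We prove directly that \emph{every} smooth invariant formal curve is $A$-analytic (Theorem \ref{thm:main}), which is \cite[Corollary 4.2]{druel}. Bost's criterion then gives the following, as in \cite{druel}.

\begin{cor}
Assume that $L$ is closed under $p$-th powers for almost all primes $p$. A smooth $L$-invariant formal curve over $K$ which satisfies the Liouville condition at some complex place is algebraic.
\end{cor}

The only earlier proof of Theorem \ref{thm_intro} that we know is Druel's. He linearizes the vector field modulo $p$, lifts the new coordinates, and controls the radius lost at each stage of a Newton iteration due to Sibuya and Sperber. Separate convergence theorems handle the remaining places, and Seidenberg's resolution handles non-reduced points.

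We use none of these tools. A substitution brings the foliation to the form $\delta=x\partial_x+g(x,z)\partial_z$, where $\partial_zg(0,0)=-s/t$ for positive integers $s,t$, and $\delta^p\equiv\delta$ modulo almost all primes. The invariant curve $z=\sum c_nx^n$ is then given by
\begin{equation}\label{eq:intro}
c_nx^n\equiv\binom{t\delta+sn}{(s+t)n}\,z \pmod{(x,z)^{n+1}}.
\end{equation}
Any $p$ consecutive factors in the numerator have a product divisible by $p$, and this cancels most of the $p$-part of the factorial in the denominator. The resulting bound on the logarithm of the inverse size is $O(\log p/p^2)$, in place of the $O((\log p)^2/p^2)$ of \cite{druel}.

Several ideas are borrowed. Blowing up and rescaling so that $\delta x=x$, which forces $\delta^p\equiv\delta$, is Druel's reduction. The count of denominators is modelled on Bost's treatment of the operators $\delta^n/n!$ when $\delta^p\equiv0$. That vanishing $p$-curvature yields regular singularities, rational exponents and semisimplicity is familiar from Katz \cite{katz} for linear connections, and from McQuillan \cite[Proposition II.1.3]{mcquillan} for vector fields. We reprove the little of this that we need. What is new, to our knowledge, is the identity \eqref{eq:intro} and its use in place of an iteration.

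\subsection{Structure of the paper}
Definitions and standard facts are collected in Section \ref{section:notation}. Section \ref{section:ode} proves \eqref{eq:intro} and derives the estimates. The substitution is carried out in Section \ref{section:proof}, where Theorem \ref{thm_intro} is proved.

\section{Notation, conventions and standard facts}\label{section:notation}

\subsection{Global conventions}
We write $R$ for the ring of integers of $K$, $\fp$ for a maximal ideal of $R$, and $p$ for its residue characteristic. The $\fp$-adic absolute value is normalized by $|p|_\fp=p^{-[K_\fp:\mathbb{Q}_p]}$. At an archimedean place we use the usual modulus.

A power series $\sum f_Ix^I$ over $K$ \emph{converges at} a place $v$ if $\sum|f_I|_v\rho^{|I|}<\infty$ for some $\rho>0$. By the inverse function theorem over $K_v$, the expansion of a regular function in \'etale coordinates converges at every place.

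\begin{fact}[Kronecker]\label{fact:kronecker}
If $\mu\in K$ satisfies $\mu^p\equiv\mu \pmod\fp$ for almost all $\fp$, then $\mu\in\mathbb{Q}$. Indeed, almost all primes then split completely in $\mathbb{Q}(\mu)$; see \cite[Chapter VII, \S13]{neukirch}.
\end{fact}

\subsection{Foliations}
By a \emph{foliation} we mean a saturated invertible subsheaf $L\subset T_X$. Locally $L$ is generated by a vector field $D$ with isolated zeros, the \emph{singular points} of $L$. A formal curve is \emph{invariant} if $D$ preserves its ideal.

Spread $X$ and $L$ out over some $R[1/N]$. Then $L$ is \emph{closed under $p$-th powers for almost all $p$} if, for almost all $\fp$, the $p$-th iterate of each local section of $L$ modulo $\fp$ is again such a section. This property does not depend on the model, and it persists when $X$ is shrunk or $K$ is replaced by a finite extension.

Let $\alpha_1,\alpha_2$ be the eigenvalues of the linear part of $D$ at a singular point. The point is \emph{non-degenerate} if $\alpha_1\alpha_2\ne0$. It is \emph{reduced} if the eigenvalues are not both zero and their ratio is not a positive rational number. Neither condition depends on a complex embedding. A \emph{separatrix} is an irreducible invariant germ of complex analytic curve. At a non-degenerate reduced point there are exactly two \cite[Appendice II]{mattei_moussu}; we use this only to know that there are no others than the two we construct.

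\subsection{$A$-analyticity of smooth formal curves}
We follow \cite[\S3.1]{bost} and \cite[\S3]{bost_acl}. For a power series $f$ over $K_\fp$, put $\|f\|_r:=\sup_I|f_I|_\fp r^{|I|}$. Let $G_{\mathrm{an},r}$ be the group of formal automorphisms $(f_1,f_2)$ of $(\mathbb{A}^2,0)$ with linear part in $\mathrm{GL}_2(R_\fp)$ and $\|f_i\|_r\le r$. The \emph{size} at $\fp$ of a smooth formal curve in $(\mathbb{A}^2,0)$ is the supremum in $[0,1]$ of the $r\le1$ for which some element of $G_{\mathrm{an},r}$ maps the first axis onto the curve.

More generally, a smooth formal curve $\wh V$ through an integral point of a model $\sX$ of $X$ has a size $S_\fp(\wh V)$, which is invariant under \'etale morphisms of models \cite[Theorem 3.1]{bost_acl}. It can thus be computed in \'etale coordinates on $\sX$.

\begin{fact}\label{fact:graph}
If $\phi\in xK_\fp[[x]]$ and $\|\phi\|_r\le r\le1$, then the graph of $\phi$ has size at least $r$. Indeed, $(x,y+\phi(x))$ belongs to $G_{\mathrm{an},r}$.
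\end{fact}

The curve $\wh V$ is \emph{$A$-analytic} if it is $K_v$-analytic at every place $v$ and
$$\sum_{\fp\,\nmid\, N}\log\frac{1}{S_\fp(\wh V)}<\infty$$
for one, hence any, model over some $R[1/N]$ to which the base point extends \cite[Definition 3.7]{bost_acl}.

\section{Power series solutions of certain differential equations with vanishing $p$-curvature}\label{section:ode}

Let $N\ge1$ be a multiple of the discriminant of $K$, and put $A:=R[1/N]$. All our estimates are contained in the next statement.

\begin{prop}\label{prop:ode}
Let $s,t$ be positive integers, and let $g\in A[[x,z]]$ satisfy $g(0,0)=0$ and $\partial_zg(0,0)=-s/t$. Put $\delta:=x\partial_x+g\partial_z$, and assume that $\delta^pz\equiv\delta z\pmod\fp$ for every $\fp\nmid N$. Let $\psi=\sum_{n\ge1}c_nx^n\in K[[x]]$ be a solution of $x\psi'=g(x,\psi)$.
\begin{enumerate}
\item For every $\fp\nmid N$ and every $n\ge1$, we have $|c_n|_\fp\le|p|_\fp^{-(s+t)n/(p(p-1))}$.
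\item If $g$ converges at a place $v$ of $K$, then so does $\psi$.
\end{enumerate}
\end{prop}

Fix $n\ge1$ and put $M:=(s+t)n$. Let $E$ be the endomorphism induced by $t\delta$ on the free $A$-module of finite rank
$$J:=A[[x,z]]/(x,z)^{n+1}.$$
Modulo $\fp$, the operator $\delta^p-\delta$ is a derivation which kills $x$ and $z$, so it is zero. Since $t^p\equiv t$, we get
\begin{equation}\label{eq:frobenius}
E^p\equiv E\pmod\fp\qquad\text{for every }\fp\nmid N.
\end{equation}
The following lemma is the identity \eqref{eq:intro}.

\begin{lemma}\label{lemma:formula}
Let $Q:=\prod_{\ell=-sn}^{tn-1}(E-\ell)$, a product of $M$ factors. Then $Qz=M!\,c_nx^n$ in $J\otimes K$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:monomial}
E(x^iz^j)=ti\,x^iz^j+tj\,g\,x^iz^{j-1}.
\end{equation}
Order the monomials by total degree, and then by the exponent of $x$. In this basis $E$ is triangular, with diagonal entries $ti-sj$ for $i+j\le n$. These are integers between $-sn$ and $tn$, and $tn$ occurs only for $x^n$. Hence $\Pi:=(E-tn)Q$ is nilpotent, and the kernel of $E-tn$ on $J\otimes K$ is $Kx^n$.

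As $\Pi$ is a polynomial in $E$ with integer coefficients, \eqref{eq:frobenius} gives $\Pi^p\equiv\Pi\pmod\fp$. A nilpotent matrix equal to its own $p$-th power is zero. So $\Pi$ vanishes modulo infinitely many $\fp$, and therefore $\Pi=0$. It follows that $Qz=cx^n$ for some $c\in K$.

Now substitute $z=\psi(x)$. Because $x\psi'=g(x,\psi)$, the resulting map $J\otimes K\to K[x]/(x^{n+1})$ carries $E$ to $tx\frac{d}{dx}$. Comparing the coefficients of $x^n$, we find
$$c=c_n\prod_{\ell=-sn}^{tn-1}(tn-\ell)=M!\,c_n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
(1) The product of any $p$ consecutive factors of $Q$ is congruent to $E^p-E$ modulo $p$, so it vanishes modulo $\fp$. Since $\fp$ is unramified, $Q$ is divisible by $p^{\lfloor M/p\rfloor}$ over $R_\fp$. By Legendre's formula,
$$\operatorname{ord}_p(M!)-\Big\lfloor\frac Mp\Big\rfloor=\sum_{i\ge2}\Big\lfloor\frac{M}{p^i}\Big\rfloor\le\frac{M}{p(p-1)}.$$
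The bound now follows from Lemma \ref{lemma:formula}.

(2) Put $\|f\|:=\sum|f_{ij}|_v\rho^{i+j}$, with $\rho>0$ so small that $\|g\|<\infty$. Use the same norm on $J\otimes K$, viewed as the polynomials of degree at most $n$. Let $\nu:=M$ if $v$ is archimedean and $\nu:=1$ otherwise, so that $|\ell|_v\le\nu$ for all integers $\ell\in[-M,M]$. By \eqref{eq:monomial}, each factor of $Q$ has operator norm at most $C\nu$, where $C:=2+\|g\|/\rho$. Lemma \ref{lemma:formula} gives
$$|c_n|_v\,\rho^n\le\rho\,C^M\frac{\nu^M}{|M!|_v}.$$
The last fraction is at most $3^M$ if $v$ is archimedean, and at most $|p|_v^{-M}$ if $v$ lies over $p$. As $M=(s+t)n$, the sequence $|c_n|_v$ grows at most geometrically.
\end{proof}

\section{Proof of Theorem \ref{thm_intro}}\label{section:proof}

Theorem \ref{thm_intro} will follow from a statement about an arbitrary smooth invariant formal curve $\wh V$, defined over $K$, through a point $P\in X(K)$.

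Shrink $X$ so that it is affine, $L=\sO_XD$, and there are \'etale coordinates $(x,y)$ vanishing at $P$ in which $\wh V$ is a graph $y=\phi(x)$. Write $D=a\partial_x+b\partial_y$. Invariance means that
$$D(y-\phi)=q\cdot(y-\phi)\qquad\text{for some }q\in K[[x,y]],$$
or equivalently that $a(x,\phi)\phi'=b(x,\phi)$. Put $a_0:=a(x,\phi)$ and $q_0:=q(x,\phi)$. If $a_0$ were zero, then $a$ and $b$ would both vanish on $\wh V$, whereas $D$ has isolated zeros. So we may define
$$\theta:=xq_0/a_0\in K((x)).$$

\begin{thm}\label{thm:main}
Assume that $L$ is closed under $p$-th powers for almost all primes $p$.
\begin{enumerate}
\item The series $\theta$ has no pole, and $\theta(0)\in\mathbb{Q}$.
\item The curve $\wh V$ is $A$-analytic. Moreover, there is a constant $C$ such that, for almost all $\fp$,
$$\log\frac1{S_\fp(\wh V)}\le C\,[K_\fp:\mathbb{Q}_p]\,\frac{\log p}{p(p-1)}.$$
\end{enumerate}
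\end{thm}

\begin{proof}
Let $d$ be the order of $a_0$. Write $\theta=x^{-m}(\lambda+O(x))$ with $m\ge0$ minimal, so that $\lambda\ne0$ if $m>0$. Fix an integer $k>d$ such that $\lambda-k\notin\mathbb{Q}_{\ge0}$.

\medskip

\noindent\textit{Step 1. The substitution.} Write $\phi=T+x^k\psi$, where $T$ is a polynomial of degree at most $k$ and $\psi\in xK[[x]]$. Substitute
$$y=T(x)+x^kz,$$
and put $\Lambda:=K[[x,z]]$. Then $y-\phi=x^k(z-\psi)$, so $a\equiv a_0$ and $q\equiv q_0$ modulo $x^k\Lambda$. Since $k>d$, it follows that
$$a\in a_0\cdot(1+x\Lambda)\qquad\text{and}\qquad xq/a\in x^{-m}(\lambda+x\Lambda).$$

Consider the rational vector field $\delta:=(x/a)D$. By the chain rule, it reads $\delta=x\partial_x+g\partial_z$ in the new coordinates, with
\begin{equation}\label{eq:g1}
g=x^{-k}\big(xb/a-xT'\big)-kz\in\Lambda[1/x].
\end{equation}
Applying $\delta$ to $z-\psi=x^{-k}(y-\phi)$, we also get
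\begin{equation}\label{eq:g2}
g-x\psi'=(xq/a-k)(z-\psi).
\end{equation}
Thus $g\in x^{-m}(\mu z+x\Lambda)$, where $\mu:=\lambda$ if $m>0$ and $\mu:=\lambda-k$ if $m=0$. In both cases $\mu\ne0$. By induction on $j\ge1$,
\begin{equation}\label{eq:iterate}
\delta^jz\in x^{-jm}(\mu^jz+x\Lambda).
\end{equation}
Indeed, if $f$ lies in the right-hand side, then $g\partial_zf\in x^{-(j+1)m}(\mu^{j+1}z+x\Lambda)$, while $x\partial_xf\in x^{1-(j+1)m}\Lambda$, whether $m=0$ or $m>0$.

\medskip

\noindent\textit{Step 2. Reduction modulo $\fp$.} Take $N$ sufficiently divisible and put $A:=R[1/N]$. There is a model $\sX=\operatorname{Spec}B$ over $A$ on which $(x,y)$ are \'etale coordinates, $P$ extends to a section over the origin, and $D$ is a vector field generating, modulo every $\fp\nmid N$, a sheaf closed under $p$-th powers. We may also assume that $T\in A[x]$, and that the discriminant of $K$ and the first nonzero coefficient of $a_0$ are units in $A$.

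Then $a$ is $x^d$ times a unit of $A[[x,z]]$. Expansion therefore defines a ring homomorphism
$$B[1/(xa)]\longrightarrow A[[x,z]][1/x]$$
compatible with $\delta$. The function $z=x^{-k}(y-T)$ belongs to $B[1/(xa)]$, so $g=\delta z$ has coefficients in $A$.

Let $\fp\nmid N$. Where $xa\neq0$, the vector field $\delta$ generates the foliation, so $\delta^p\equiv h\delta\pmod\fp$ for some $h\in B[1/(xa)]$. Evaluating on $x$ gives $h\equiv1$. Hence
\begin{equation}\label{eq:closed}
\delta^pz\equiv\delta z\pmod\fp.
\end{equation}
Compare the coefficients of $x^{-pm}z$ on both sides, using \eqref{eq:iterate}. If $m>0$, we find $\mu^p\equiv0\pmod\fp$ for all $\fp\nmid N$, which contradicts $\mu\ne0$. So $m=0$, and the comparison gives $\mu^p\equiv\mu\pmod\fp$. By Fact \ref{fact:kronecker}, $\mu=\lambda-k$ is rational. This proves (1).

\medskip

\noindent\textit{Step 3. The estimates.} By the choice of $k$, we have $\mu=-s/t$ for positive integers $s,t$. Moreover $g\in\mu z+xA[[x,z]]$, and \eqref{eq:g2} gives $x\psi'=g(x,\psi)$. In view of \eqref{eq:closed}, Proposition \ref{prop:ode} applies to $\psi=\sum c_nx^n$.

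Since $a$ and $b$ converge at every place, so does $g$, by \eqref{eq:g1}. Hence $\psi$ and $\phi$ converge at every place. For $\fp\nmid N$, put $r:=|p|_\fp^{(s+t)/(p(p-1))}$. Then $|c_n|_\fp r^{n+k}\le r^k\le r$ for all $n$. As $T\in xA[x]$, we get $\|\phi\|_r\le r$, and so $S_\fp(\wh V)\ge r$ by Fact \ref{fact:graph}. This is the bound in (2), with $C=s+t$. Finally,
$$\sum_{\fp\,\nmid\,N}\log\frac1{S_\fp(\wh V)}\le(s+t)[K:\mathbb{Q}]\sum_p\frac{\log p}{p(p-1)}<\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro}]
The eigenvalues are distinct, since $P$ is reduced. Over $F$ we can therefore choose \'etale coordinates in which $a\equiv\alpha_1x$ and $b\equiv\alpha_2y$ modulo $(x,y)^2$. For $\phi=\sum_{n\ge2}u_nx^n$, the equation $a(x,\phi)\phi'=b(x,\phi)$ expresses $(n\alpha_1-\alpha_2)u_n$ as a polynomial in $u_2,\dots,u_{n-1}$. As $P$ is reduced, $n\alpha_1-\alpha_2\ne0$. We obtain an invariant curve $\wh V$ over $F$ tangent to the $x$-axis. Exchanging $x$ and $y$ gives an invariant curve $\wh W$ tangent to the $y$-axis.

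Apply Theorem \ref{thm:main} over $F$. For $\wh V$ we have $a_0=\alpha_1x+O(x^2)$ and $q_0(0)=\alpha_2$. If $\alpha_1$ were zero, then $\alpha_2\neq0$ and $\theta$ would have a pole. So $\alpha_1\ne0$, and $\alpha_2\ne0$ by symmetry. The ratio $\alpha_2/\alpha_1=\theta(0)$ is rational, and it is negative because $P$ is reduced. Unless it equals $-1$, the relation $(1+\alpha_2/\alpha_1)\alpha_1=\alpha_1+\alpha_2\in K$ shows that $F=K$. This proves (1).

Both curves are $A$-analytic by Theorem \ref{thm:main}, which is (3). In particular, under any embedding $F\subset\mathbb{C}$ they are the completions of two distinct invariant analytic germs, that is, of the two separatrices. This proves (2).
\end{proof}

\begin{rem}\label{rem:field}
The field $F$ cannot always be replaced by $K$. Take $K=\mathbb{Q}$, $X=\mathbb{A}^2$ and $D=y\partial_x-x\partial_y$. Then $D^p\equiv(-1)^{(p-1)/2}D\pmod p$ for every odd $p$, as one checks on $x$ and $y$. The eigenvalues at the origin are $\pm\sqrt{-1}$, so the singularity is reduced and non-degenerate. Its separatrices $y=\pm\sqrt{-1}\,x$ are not defined over $\mathbb{Q}$.
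\end{rem}

\end{document}
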